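# A Maximum Principle for Nonminimal Inflation: Metric and Palatini

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase portraits of single field inflation are organized by a "master" trajectory that leaves a de Sitter saddle. We construct such trajectories for scalar-tensor models with any number of fields, in the metric and Palatini formalisms, without assuming slow roll or a monotonic potential. We require only a complete field space and a bound on the growth of the potential. The master Hubble rate is given exactly by the maximum of an explicit integral over paths in field space, and the maximizing paths solve the full equations. On every expanding solution, any excess of the Hubble rate over the master value decays at least as fast as the inverse volume. Under mild extra conditions, the master trajectories inflate for infinitely many e-folds, while almost every solution begins in a kinetic regime. The formula also orders the two formalisms: for a given action, Palatini inflation implies metric inflation, but the converse fails. Finally, we determine when the Jordan frame phase space contains disconnected "pockets", and prove that slow roll ends inflation too early. In Palatini Higgs inflation, the resulting error in Jordan frame e-folds grows without bound with the nonminimal coupling.

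## I. Introduction

Inflation is predictive because very different initial data lead to nearly the same expansion history. For one scalar field, this is explained by a special solution which the others approach, and which the slow roll equations approximate [1–3]. In the language of dynamical systems it is a heteroclinic orbit, starting from a de Sitter state that often lies at infinite field values [4].

Many successful models couple the inflaton to curvature. One must then decide whether the connection is the Levi-Civita one (the metric formalism) or an independent variable (the Palatini formalism). The same action gives different dynamics in the two cases [5, 6].

Järv, Karamitsos and Saal [7], building on Ref. [8], drew global portraits of single field models in both formalisms. They showed that the finite fixed points and their stability agree, exhibited a "master" trajectory in a series of examples, and concluded that an action is suitable for inflation in both formalisms or in neither. They also saw that slow roll ends inflation too early. Two questions were left open: whether the disconnected "pockets" in their Palatini portraits are typical, and whether the larger slow roll error in the Palatini examples is accidental. Nonsingular variables for the portraits were later found in Ref. [9].

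The general theorems known to us concern one field. Generic kinetic domination in the past was studied in Refs. [10, 11], and Ringström [12] analysed the exceptional solutions. The closest existence result is due to Álvarez, Martínez Alonso, Medina and Vázquez [13]. They obtain a unique separatrix for an eventually increasing potential whose logarithmic slope has a limit below $\sqrt6$. Their argument uses the ordering of curves in a plane, which is lost with several fields. Metric and Palatini models with arbitrary coupling functions have recently been compared in Ref. [14], for one field and within slow roll.

In this paper we replace the planar argument by a maximum principle. It gives an exact formula for the master trajectories that holds for any number of fields, on curved field spaces, and for potentials with hills and valleys. The tools are standard in optimal control [15]. The idea is also related to the description of cosmologies as geodesics in minisuperspace [16] and to the cosmological time function of Ref. [17]. To our knowledge, the formula and its consequences in Theorems 1–3 are new.

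Section II sets up the equations. Section III proves the maximum principle, and Sec. IV describes the past asymptotic states. Section V recovers the single field orbit. In Sec. VI we compare the two formalisms, in Sec. VII we study the end of inflation, and Sec. VIII concludes.

The signature is $(-+++)$ and the reduced Planck mass is one. The symbols $t$, $a$, $H$ and $N=\ln a$ denote invariant (Einstein frame) quantities. Jordan frame quantities carry the subscript $J$.

## II. Scalar-tensor cosmology in metric and Palatini formalisms

Let the fields $\Phi^I$ take values in a connected manifold $\mathcal M$ of dimension $d$, with action

$$
S=\frac12\int \mathrm d^4x\sqrt{-g}\,\Big\{\mathcal A\,\mathcal R-\mathcal B_{IL}\,g^{\mu\nu}\partial_\mu\Phi^I\partial_\nu\Phi^L-2\mathcal V\Big\}. \tag{1}
$$

The model functions are smooth, with $\mathcal A>0$, $\mathcal V\ge0$ and $\mathcal V\not\equiv0$. In terms of the metric $\mathcal A g_{\mu\nu}$, the theory is minimally coupled, with field space metric and potential [5, 18]

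$$
K_{IL}=\frac{\mathcal B_{IL}}{\mathcal A}+\frac32\,\delta_m\frac{\partial_I\mathcal A\,\partial_L\mathcal A}{\mathcal A^2},\qquad U=\frac{\mathcal V}{\mathcal A^2}. \tag{2}
$$

Here $\delta_m=1$ in the metric case and $\delta_m=0$ in the Palatini case. Norms, gradients and distances refer to $K$.

Let $r(\Phi)$ be the distance from a fixed base point, and let $m(r)$ be the maximum of $U$ within distance $r$ of that point. We make two assumptions.

**(A1)** $K$ is positive definite and complete.

**(A2)** $\displaystyle\int_0^\infty m(r)\,e^{-\sqrt6\,r}\,\mathrm dr<\infty$.

They hold, for example, in the Starobinsky model and in the metric and Palatini Higgs models.

The flat FLRW equations are

$$
3H^2=\tfrac12|\dot\Phi|^2+U,\qquad \dot H=-\tfrac12|\dot\Phi|^2,\qquad D_t\dot\Phi+3H\dot\Phi+\nabla U=0 . \tag{3}
$$

They imply

$$
\frac{\mathrm d}{\mathrm dt}(a^3H)=a^3U,\qquad D_t(a^3\dot\Phi)=-a^3\nabla U,\qquad |\dot\Phi|\le\sqrt6\,|H|. \tag{4}
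$$

If $H=0$, then $\dot\Phi$ and $U$ vanish, and so does $\nabla U$ because $U\ge0$. Such a state is an equilibrium, so the sign of $H$ is conserved.

On an expanding solution, let $n=\ln(a_0/a)$ count e-folds *into the past*. Write $\gamma(n)$ for the field history, with a prime for $\mathrm d/\mathrm dn$. With $\rho=3H^2$ and $\epsilon=-\dot H/H^2=\frac12|\gamma'|^2$, Eqs. (3) become

$$
(3-\epsilon)\rho=3U,\qquad \rho'=2\epsilon\rho,\qquad \rho\,D_n\gamma'=3\,(U\gamma'-\nabla U). \tag{5}
$$

The expansion accelerates when $\epsilon<1$. Since $|\gamma'|\le\sqrt6$ and $\rho_0\le\rho\le\rho_0e^{6n}$, completeness ensures that the history exists for all $n\ge0$. By (4), the limit

$$
C=\lim_{n\to\infty}a^3H\ \ge 0 \tag{6}
$$

exists. We call the solution *kinetic* if $C>0$ and *nonkinetic* if $C=0$.

To justify the name, note that $m$ is nondecreasing, so (A2) gives $m(r)=o(e^{\sqrt6r})$. Hence $U=o(a^{-6})$ on every history. If $C>0$, it follows that $\epsilon\to3$ and $a^3\sim3C(t-t_s)$ at a singularity $t_s$. This is the source point $D$ in the portraits of Ref. [7].

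## III. Inflation from a maximum principle

### A. The master function

Let $\gamma:[0,\infty)\to\mathcal M$ be any absolutely continuous path with locally square integrable speed. It need not solve an equation. Set

$$
J[\gamma]=3\int_0^\infty U(\gamma(n))\,e^{-s(n)}\,\mathrm dn,\qquad s(n)=\int_0^n\Big(3+\tfrac12|\gamma'|^2\Big)\mathrm d\tilde n , \tag{7}
$$

and define the *master function* $W\ge0$ by

$$
\boxed{\;3W(\Phi)^2\equiv R(\Phi)=\sup_{\gamma(0)=\Phi}J[\gamma]\;} \tag{8}
$$

A path gains by reaching high potential early, and it pays for its speed.

**Theorem 1.** *Assume (A1) and (A2).*

1. *$R$ is finite and positive, $R\ge U$, and $\ln R$ is $\sqrt6$-Lipschitz.*
2. *For every $\Phi$ the supremum is attained. Each maximizer is the history of a nonkinetic solution along which $H=W$. Every nonkinetic solution satisfies $H\le W(\Phi)$ at all times.*
3. *Wherever $W$ is differentiable, hence for almost every $\Phi$, the maximizer is unique and*

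$$
\dot\Phi=-2\nabla W,\qquad 3W^2=2|\nabla W|^2+U. \tag{9}
$$

4. *On every expanding solution, $a^3(H-W)$ is nonincreasing in time and tends to $C$ in the past. In particular, for $t\ge t_0$,*

$$
H(t)-W(\Phi(t))\le\big[H_0-W(\Phi_0)\big]\Big(\frac{a_0}{a(t)}\Big)^3 . \tag{10}
$$

We call the maximizers *master trajectories*. By part 2, $W(\Phi)$ is the largest Hubble rate that a universe can have at $\Phi$ without having begun in the kinetic regime.

### B. Proof of the theorem

We will repeatedly use the identity

$$
J[\gamma]=3\int_0^nUe^{-s}\,\mathrm d\tilde n+e^{-s(n)}J[\gamma(n+\cdot)]. \tag{11}
$$

*Step 1: bounds.* We have $s'\ge\sqrt6\,|\gamma'|$ and $s'\ge3$. Thus $\gamma(n)$ lies within distance $s(n)/\sqrt6$ of $\Phi$. Changing the integration variable to $s$ gives

$$
3\int_n^\infty Ue^{-s}\,\mathrm d\tilde n\le\int_{3n}^\infty m\Big(r(\Phi)+\frac{\sigma}{\sqrt6}\Big)e^{-\sigma}\,\mathrm d\sigma . \tag{12}
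$$

By (A2), $R$ is finite and the tails of $J$ tend to zero uniformly in $\gamma$. The constant path gives $R\ge U$.

Next, follow a shortest geodesic from $\Phi$ to $\Psi$ at speed $\sqrt6$ and continue arbitrarily. Equation (11) yields

$$
R(\Phi)\ge e^{-\sqrt6\,\mathrm{dist}(\Phi,\Psi)}R(\Psi). \tag{13}
$$

Since $U\not\equiv0$, this proves part 1.

On a solution we have $r\le r_0+\sqrt6\,n$. Applying (12) with lower limit zero at the point $\gamma(n)$, we find

$$
e^{-6n}R(\gamma(n))\le\sqrt6\,e^{\sqrt6r_0}\int_{r_0+\sqrt6n}^\infty m(r)e^{-\sqrt6r}\,\mathrm dr\longrightarrow0 . \tag{14}
$$

Hence $a^3W\to0$ in the past of every expanding solution.

*Step 2: existence.* Reparametrize a path by $\nu(n)$, where $\nu'=\max(1,|\gamma'|/\sqrt6)$. The new speed is at most $\sqrt6$. Where the old speed exceeded $\sqrt6$, the increment of $s$ falls strictly, from $(3+\frac12|\gamma'|^2)\,\mathrm dn$ to $\sqrt6|\gamma'|\,\mathrm dn$. Also $\mathrm d\nu\ge\mathrm dn$, so $J$ does not decrease.

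We may therefore choose a maximizing sequence of $\sqrt6$-Lipschitz paths $\gamma_k$. By completeness and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a path $\gamma$. The energy of a path is lower semicontinuous, so $s(n)\le\liminf s_k(n)$. The reverse Fatou lemma on bounded intervals, together with the uniform tail bound (12), gives $J[\gamma]\ge\limsup J[\gamma_k]=R(\Phi)$.

*Step 3: equation of motion.* Let $\gamma$ be any maximizer, and define $\rho(n)=J[\gamma(n+\cdot)]$ and $\epsilon=\frac12|\gamma'|^2$. By (11), each tail of $\gamma$ is a maximizer too, so $\rho(n)=R(\gamma(n))>0$. As all tails are positive, the reparametrization in Step 2 would strictly increase $J$ unless $|\gamma'|\le\sqrt6$ almost everywhere. Thus $\epsilon\le3$. Equation (11) also gives

$$
(\rho e^{-s})'=-3Ue^{-s},\qquad \lim_{n\to\infty}\rho e^{-s}=0 . \tag{15}
$$

Vary $\gamma$ by a vector field $\eta$ of bounded support. Then $\delta s(n)=\int_0^n\langle\gamma',D_n\eta\rangle$, and exchanging the order of integration gives

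$$
\delta J=\int_0^\infty e^{-s}\big[3\langle\nabla U,\eta\rangle-\rho\,\langle\gamma',D_n\eta\rangle\big]\,\mathrm dn . \tag{16}
$$

This vanishes when $\eta(0)=0$, so $D_n(\rho e^{-s}\gamma')=-3e^{-s}\nabla U$ weakly. In coordinates, the momentum $\rho e^{-s}K\gamma'$ therefore has a locally bounded derivative. It follows that $\gamma'$ is continuous, and then that $\gamma$ is $C^2$. Using (15), we obtain the last equation in (5).

*Step 4: the constraint.* Put $E=(3-\epsilon)\rho-3U$. Step 3 gives

$$
\rho'=(3+\epsilon)\rho-3U,\qquad \rho\,\epsilon'=6\epsilon U-3\langle\nabla U,\gamma'\rangle .
$$

Substitution yields $E'=(3+\epsilon)E$, so $Ee^{-s}$ is constant. But $0\le\epsilon\le3$ and $0\le U\le\rho$ imply $|E|\le3\rho$. By (15) the constant is zero.

Thus $E=0$, and then $\rho'=2\epsilon\rho$. All of Eqs. (5) hold, with $H=W$.

*Step 5: comparison with other solutions.* On any expanding solution, $e^{s}=e^{3n}H/H_0$, and (5) gives $(\rho e^{-s})'=-3Ue^{-s}$. Integrating,

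$$
J[\gamma]=\rho_0\Big(1-\frac{C}{a_0^3H_0}\Big). \tag{17}
$$

A maximizer has $J=\rho_0$, so it is nonkinetic. Any nonkinetic solution has $\rho_0=J[\gamma]\le R(\Phi_0)$. This proves part 2.

*Step 6: uniqueness.* By part 1 and Rademacher's theorem, $R$ is differentiable almost everywhere. At such a point, vary a maximizer with $\eta(0)\ne0$. The function $R(\gamma(0))-J[\gamma]$ is nonnegative and vanishes on the maximizer, so its first variation is zero. Integrating (16) by parts gives $\nabla R=R\,\gamma'(0)$.

This fixes the initial data for (5), and hence the maximizer. Since $\dot\Phi=-H\gamma'$, it also gives the first equation in (9). The second is the Friedmann constraint.

*Step 7: monotonicity.* By (9), $|\nabla W|^2$ agrees almost everywhere with the continuous function $(3W^2-U)/2$. On a small convex ball, the Lipschitz constant of $W$ is the essential supremum of $|\nabla W|$. Along any solution we therefore have, for almost all $t$,

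$$
|\dot W|\le|\dot\Phi|\sqrt{\tfrac12(3W^2-U)}=\sqrt{(3H^2-U)(3W^2-U)}\le3HW-U .
$$

The last inequality follows from $3HW\ge U$ and

$$
(3HW-U)^2-(3H^2-U)(3W^2-U)=3U(H-W)^2 .
$$

Now (4) gives

$$
\frac{\mathrm d}{\mathrm dt}\big[a^3(H-W)\big]=a^3\big(U-3HW-\dot W\big)\le0 .
$$

The past limit is $C$ by (14). ∎

### C. Where the master trajectories inflate

By the constraint, every master trajectory ending at $\Phi$ has there the same value of $\epsilon$, namely

$$
\epsilon_*(\Phi)=3\Big(1-\frac{U(\Phi)}{R(\Phi)}\Big). \tag{18}
$$

The exact inflationary region of the master trajectories is therefore $\{R<\frac32U\}$. An arbitrary solution accelerates when $H^2<U/2$. The upper bound (10) thus forces it to accelerate in this region once its initial excess has been sufficiently diluted, however large that excess was.

The formula gives a test for inflation that involves no derivatives. Suppose that $U(\Psi)\le U_0\,e^{q\,\mathrm{dist}(\Phi,\Psi)}$ for all $\Psi$, with $0\le q<\sqrt6$. Inserting $3+\frac12|\gamma'|^2-q|\gamma'|\ge3-\frac12q^2$ into (7) gives

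$$
R(\Phi)\le\frac{U_0}{1-q^2/6}. \tag{19}
$$

If we can take $U_0=U(\Phi)$, then $\epsilon_*(\Phi)\le q^2/2$, with equality for an exponential potential. Only the *secant* slopes of $\ln U$ seen from $\Phi$ enter this test, and the potential may have steep features elsewhere.

Assumption (A2) is sharp for radial potentials. If $\mathcal M$ is noncompact and $U$ is a nondecreasing function of $r$, a geodesic ray from the base point with speed $\sqrt6$ has $J=\frac{\sqrt6}{2}\int_0^\infty m\,e^{-\sqrt6r}\mathrm dr$. In this case $R$ is finite exactly when (A2) holds.

Equation (9) is the Hamilton–Jacobi equation of Salopek and Bond [2]. It has many local solutions, and (8) selects a global one, in general only locally Lipschitz. In the minisuperspace picture [16], $a^3W$ plays the role of the cosmological time [17], the greatest proper time elapsed since $a=0$.

## IV. Past asymptotic states

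In the portraits of Ref. [7], the master trajectory comes from a de Sitter state and almost all other trajectories come from a kinetic one. The following theorem gives the corresponding general statement.

**Theorem 2.** *Assume (A1) and $U\le U_0e^{qr}$ with $0<q<\sqrt6$.*

1. *Every nonkinetic solution, and in particular every master trajectory, satisfies*

$$
\int_0^n\epsilon\,\mathrm d\tilde n\le\tfrac12q^2n+O(1). \tag{20}
$$

2. *Suppose also that the ball of radius $r$ about the base point has volume $O(e^{\kappa r})$, where $\kappa q<d\,(3-q^2/2)$. Then the initial data $(\Phi,\dot\Phi)$ of nonkinetic solutions form a set of measure zero.*

*Proof.* By (19), $R\le c_1e^{qr}$ for some constant $c_1$. Let $\ell(n)$ be the length of a nonkinetic history over $[0,n]$, and put $X=\int_0^n|\gamma'|^2=\ln(\rho/\rho_0)$. The bound $\rho\le R$ gives

$$
X\le q\ell+c_2,\qquad c_2=qr_0+\ln(c_1/\rho_0)\ge0 .
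$$

The Cauchy–Schwarz inequality gives $\ell^2\le nX$. Combining the two,

$$
\ell\le qn+c_2/q,\qquad X\le q^2n+2c_2 . \tag{21}
$$

This proves part 1.

For part 2, let $Y$ be the vector field on the tangent bundle $T\mathcal M$ defined by (3), with $H>0$ taken from the constraint. Its geodesic and potential terms preserve the natural volume of $T\mathcal M$. The friction term contributes

$$
\operatorname{div}Y=-3d\,H-\frac{|\dot\Phi|^2}{2H}=-3d\,H+\frac{\dot H}{H}.
$$

The flow in $n$ is generated by $-Y/H$, whose divergence is therefore exactly $3d$.

Let $Z$ be the set of nonkinetic data in a compact subset of $\{H>0\}$. It is measurable, since $C$ is a limit of continuous functions of the data, and $c_2$ is bounded on it. After $n$ e-folds into the past, the image of $Z$ has volume $e^{3dn}\operatorname{vol}Z$. By (21), this image lies in the region $r\le qn+O(1)$, $|\dot\Phi|=O(e^{q^2n/2})$. Hence

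$$
e^{3dn}\operatorname{vol}Z=O\big(e^{(\kappa q+dq^2/2)n}\big).
$$

Letting $n\to\infty$ gives $\operatorname{vol}Z=0$. Countably many such compact sets cover $\{H>0\}$. ∎

For $q<\sqrt2$, Eq. (20) shows that $aH\to0$ exponentially in the past, so every master trajectory has infinitely many e-folds of inflation. If $U$ grows more slowly than any exponential, the past average of $\epsilon$ vanishes, and the initial state is de Sitter in the mean.

As an example, take $\mathcal A=1+\sum_I\xi_I(\Phi^I)^2$ with all $\xi_I>0$, $\mathcal B_{IL}=\delta_{IL}$, and any nonzero polynomial $\mathcal V\ge0$ of degree at most four. In both formalisms $K$ is bounded above and below by constant multiples of $\delta_{IL}/(1+\sum_I(\Phi^I)^2)$. The field space is therefore complete with linear volume growth, and $U$ is bounded. Both theorems apply for all values of the masses and couplings.

## V. The single field master trajectory

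We now connect (8) with the planar portraits. This section largely recovers results of Refs. [11, 13], in the form needed below.

Let $\varphi$ be the canonical invariant field. A *slope* is an interval $(\varphi_-,\varphi_+)$ on which $U_\varphi>0$, with $U_\varphi=0$ at each finite endpoint. Its top is a stationary point or lies at infinity. To study one slope on its own, we extend $U$ by constants beyond the finite endpoints. The extension is $C^1$ with a locally Lipschitz derivative, which is all that the proof of Theorem 1 requires. On a slope, $W$ and $\epsilon_*$ will refer to this extension.

Put $v=-\mathrm d\varphi/\mathrm dN$ and $\lambda=U_\varphi/U$. Then (5) reads

$$
\frac{\mathrm dv}{\mathrm dN}=\Big(3-\frac{v^2}{2}\Big)(\lambda-v). \tag{22}
$$

**Proposition 1.** *Exactly one nonkinetic orbit meets the slope. It descends the whole slope and tends to $\varphi_+$ in the past.*

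*Proof.* Theorem 1 supplies a nonkinetic solution through each point. On such a solution, both $a^3H$ and $a^3\dot\varphi$ vanish in the past. Integrating (4) over the whole past gives

$$
v=\frac{\int a^3U_\varphi\,\mathrm dt}{\int a^3U\,\mathrm dt}. \tag{23}
$$

So $v\ge0$ always, and $v>0$ on the slope. The history cannot reach $\varphi\ge\varphi_+$, because (23) would then put it at an equilibrium. Nor can it converge below $\varphi_+$, because (23) would then bound $v$ away from zero for infinitely many e-folds.

Now take any two descending solutions with $H_1>H_2$ at equal $\varphi$, and put $P_i=-\dot\varphi_i$. We have $P_i=2\,\mathrm dH_i/\mathrm d\varphi$ and $P_i^2=6H_i^2-2U$, so $H_1/P_1<H_2/P_2$. Therefore

$$
\frac{\mathrm d\ln(H_1-H_2)}{\mathrm d\varphi}=3\,\frac{H_1+H_2}{P_1+P_2}\ge\frac{3H_1}{P_1}=-\frac{\mathrm d\ln a_1^3}{\mathrm d\varphi}. \tag{24}
$$

The positive quantity $a_1^3(H_1-H_2)$ thus cannot decrease towards the past. If both solutions were nonkinetic, it would be bounded by $a_1^3H_1\to0$, a contradiction. ∎

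An orbit that leaves a de Sitter point at the top of the slope is nonkinetic. The heteroclinic orbits of Refs. [4, 7, 8] that descend a slope are therefore given by (8). Equation (24) also shows that descending solutions approach this orbit from both sides.

## VI. Identical actions in metric and Palatini

### A. Ordering of the master trajectories

**Theorem 3.** *Suppose that the Palatini version of the action (1) satisfies (A1) and (A2). Then so does the metric version, and for every $\Phi$,*

$$
W_m(\Phi)\le W_P(\Phi),\qquad \epsilon_{*m}(\Phi)\le\epsilon_{*P}(\Phi). \tag{25}
$$

*The first inequality is strict unless $\mathcal A$ is constant along every metric master trajectory ending at $\Phi$. In particular, the Palatini inflationary region is contained in the metric one.*

*Proof.* By (2), $K_m\ge K_P$ and $U$ is the same in both cases. Thus $K_m$ is complete, and its balls are contained in those of $K_P$. On any path,

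$$
s_m-s_P=\frac34\int_0^n\big[(\ln\mathcal A)'\big]^2\,\mathrm d\tilde n\ge0 .
$$

For a metric maximizer $\gamma$ this gives $R_m=J_m[\gamma]\le J_P[\gamma]\le R_P$. All tails of $\gamma$ are positive, so equality forces $(\ln\mathcal A)'=0$. The inequality for $\epsilon_*$ follows from (18). ∎

With several fields the two formalisms generally follow different paths, so (25) is not evident from the equations of motion.

On a single slope, the number of e-folds is $\int\sqrt{K/(2\epsilon_*)}\,|\mathrm d\Phi|$. From the same starting field value, metric inflation therefore ends no higher on the slope and lasts at least as many e-folds. This is the exact counterpart of the slow roll relations in Ref. [14].

### B. An action that inflates only in the metric formalism

The implication in Theorem 3 cannot be reversed. With $L=\ln(1+\Phi^2)$, consider

$$
\mathcal A=1+\Phi^2L^2,\qquad\mathcal B=1,\qquad\mathcal V=\mathcal A^2L^2 . \tag{26}
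$$

Both field spaces are complete, since $\int^\infty\mathrm d\Phi/\sqrt{\mathcal A}$ diverges, and $U=L^2$.

In the metric case $K\sim6/\Phi^2$ at large field, so $U\sim\frac23\varphi^2$ and $\lambda\to0$. By Proposition 1 and (23), the master trajectory has $\epsilon\to0$ in the past and inflates for infinitely many e-folds.

In the Palatini case, put $x=\Phi^2$. Using $\ln(1+x)\le\sqrt x$, we find

$$
\lambda^2=16\,\frac{x/L^2+x^2}{(1+x)^2}\ge16\,\frac{1+x^2}{(1+x)^2}\ge8 .
$$

During an accelerated phase, $|v|<\sqrt2$ and $U>0$, so by symmetry we may take $\Phi>0$ throughout. Equation (22) then gives $\mathrm dv/\mathrm dN>2\sqrt2$. No accelerated phase of any Palatini solution lasts longer than one invariant e-fold.

The finite fixed points of (26) do agree in the two formalisms, as shown in Ref. [7]. The de Sitter point at infinity exists only in the metric case. The conclusion that suitability for inflation is shared must therefore be replaced by the one-way statement of Theorem 3.

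### C. Pockets in the Jordan frame phase space

The portraits of Ref. [7] use the variable $z=\mathrm d\Phi/\mathrm dN_J$, where $N=N_J+\frac12\ln\mathcal A$. The physical region $|\dot\Phi|\le\sqrt6|H|$ is

$$
\Big|1+\tfrac12\langle\nabla\ln\mathcal A,z\rangle\Big|\ge\frac{|z|}{\sqrt6}. \tag{27}
$$

The expression inside the modulus is $\mathrm dN/\mathrm dN_J$, and it cannot vanish in this region. The part where it is negative is the pocket.

**Proposition 2.** *If $\mathcal B\ge0$, the metric formalism has no pocket. The Palatini formalism has a pocket over $\Phi$ exactly when*

$$
3\,(\mathcal B^{-1})^{IL}\,\partial_I\mathcal A\,\partial_L\mathcal A>2\mathcal A . \tag{28}
$$

*Proof.* At fixed $|z|$, the expression in (27) is most negative when $z$ is opposite to $\nabla\ln\mathcal A$. A pocket therefore exists exactly when $|\nabla\ln\mathcal A|^2>2/3$. In the metric case, $K\ge\frac32\,\mathrm d\ln\mathcal A\otimes\mathrm d\ln\mathcal A$ gives $|\nabla\ln\mathcal A|^2\le2/3$. In the Palatini case, inserting $K=\mathcal B/\mathcal A$ gives (28). ∎

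For $\mathcal A=1+\xi\Phi^2$ with $\xi>0$ and $\mathcal B=1$, the condition is $\xi(6\xi-1)\Phi^2>1$.

In a pocket, $H$ and $H_J$ have opposite signs, in line with the contraction noted in Ref. [9]. A universe that expands there in the Jordan frame keeps $H<0$ forever, so it cannot join an expanding master trajectory.

## VII. The end of inflation

### A. Invariant variables

Integrating (4) along a nonkinetic solution with any number of fields gives

$$
\sqrt{2\epsilon}\le\frac{\int a^3U\,|\nabla\ln U|\,\mathrm dt}{\int a^3U\,\mathrm dt}, \tag{29}
$$

provided that $U>0$ along its past. The right side is an average over that past.

Hence, if $\frac12|\nabla\ln U|^2<1$ at all earlier times, the solution still accelerates when this parameter reaches one. On a master trajectory, the slow roll criterion thus always ends inflation too early. Related single field comparisons appear in Ref. [19], and improved estimates of the endpoint in Ref. [20].

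### B. The Jordan frame

The observation in Ref. [7] concerns Jordan frame acceleration, which needs a separate argument. On a slope, put $\alpha=\mathcal A_\varphi/(2\mathcal A)$. Then $\mathrm da_J/\mathrm dt_J=aH(1+\alpha v)$.

Differentiate the logarithm of this expression with respect to $N$ and use (22). When $1+\alpha v>0$, the Jordan frame expansion accelerates exactly if

$$
Q(\varphi,v)\equiv1-\frac{v^2}{2}-\frac{\alpha_\varphi v^2}{1+\alpha v}+\frac{\alpha\,(3-v^2/2)(\lambda-v)}{1+\alpha v}>0 . \tag{30}
$$

The slow roll curve of Ref. [7] is $\mathrm d\varphi/\mathrm dN_J=-\lambda$, or equivalently

$$
v_{\rm sr}=\frac{\lambda}{1-\alpha\lambda}. \tag{31}
$$

Its endpoint is the first zero of $Q(\varphi,v_{\rm sr})$ met on the way down. More accurate Jordan frame approximations are given in Ref. [21].

**Proposition 3.** *Suppose that $\lambda$ is strictly decreasing in $\varphi$, and that $\alpha\ge0$ and $\alpha_\varphi\ge0$. Wherever $0<v_{\rm sr}\le\sqrt6$ and $Q(\varphi,v_{\rm sr})\ge0$, the master trajectory has $Q>0$.*

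*Proof.* By (23), $v$ is an average of the smaller values of $\lambda$ found higher on the slope. Thus $0<v<\lambda\le v_{\rm sr}$.

The sum of the first three terms in (30) is strictly decreasing in $v>0$. The last term is nonnegative on the master trajectory and nonpositive at $v_{\rm sr}$. Therefore $Q(\varphi,v)>Q(\varphi,v_{\rm sr})$. ∎

### C. Higgs inflation in metric and Palatini

Take $\mathcal A=1+\xi\Phi^2$, $\mathcal B=1$ and $\mathcal V\propto\Phi^4$, with $\Phi>0$. Writing $F=\mathcal A+6\delta_m\xi^2\Phi^2$, we have

$$
\lambda=\frac{4}{\Phi\sqrt F},\qquad\alpha=\frac{\xi\Phi}{\sqrt F},\qquad\alpha_\varphi=\frac{\xi\mathcal A}{F^2},\qquad b\equiv\alpha\lambda=\frac{4\xi}{F}. \tag{32}
$$

Proposition 3 applies in both formalisms. Let $\mathcal A_{\rm sr}$ and $\mathcal A_{\rm end}$ be the values of $\mathcal A$ at the slow roll and exact ends of Jordan frame inflation.

**Proposition 4.** *In the metric formalism, $1<\mathcal A_{\rm sr}/\mathcal A_{\rm end}<4$ for all $\xi\ge1$. In the Palatini formalism, as $\xi\to\infty$,*

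$$
\mathcal A_{\rm end}\to\frac{3+\sqrt3}{2},\qquad\frac{\mathcal A_{\rm sr}}{\mathcal A_{\rm end}}\sim4(\sqrt3-1)\,\xi . \tag{33}
$$

*Proof.* In the metric case with $\xi\Phi^2\ge3$, Eq. (32) gives $\lambda^2\le8/27$, $b\le2/9$ and $\alpha_\varphi\le1/81$. Then $v_{\rm sr}^2<1/2$ and $\alpha(v_{\rm sr}-\lambda)=b^2/(1-b)\le4/63$. Hence

$$
Q(\varphi,v_{\rm sr})\ge1-\tfrac14-\tfrac1{162}-\tfrac4{21}>0 ,
$$

so $\mathcal A_{\rm sr}<4$. Proposition 3 and $\mathcal A\ge1$ complete the metric claim.

In the Palatini case, $U=U_\infty T^4$ and $\mathcal A=1/(1-T^2)$, where $T=\tanh(\sqrt\xi\,\varphi)$. Also $\alpha_\varphi=b/4$, so (30) becomes

$$
(1+\alpha v)\,Q=1-\frac{v^2}{2}-2\alpha v+\frac{3b}{4}\,(4-v^2). \tag{34}
$$

On the slow roll curve, $\alpha v_{\rm sr}=b/(1-b)$. For any fixed $b_0<1$, we have $v_{\rm sr}\to0$ uniformly for $b\le b_0$. The right side of (34) then tends uniformly to $(1-3b^2)/(1-b)$. Its first zero is $b=1/\sqrt3$, which gives $\mathcal A_{\rm sr}\sim4\sqrt3\,\xi$.

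For the master trajectory, we use (19) with $q=0$ and (13) over the distance $\xi^{-1/4}$:

$$
U_\infty\ge R\ge U_\infty\tanh^4(\xi^{1/4})\,e^{-\sqrt6\,\xi^{-1/4}} .
$$

By (18), $v^2\le6(1-T^4)$, and $v^2$ tends to this bound uniformly in $T$.

Since $\alpha v<b$, the right side of (34) exceeds $1-v^2/2+b(4-3v^2)/4$. This is positive for $T^4\ge7/9$, where $v^2\le4/3$.

For $T^4\le7/9$, $b$ is of order $\xi$, while $\alpha v=O(\sqrt\xi)$. Thus $(1+\alpha v)Q/b$ tends uniformly to $\frac32(3T^4-1)$. The exact endpoint therefore tends to $T^4=1/3$, which gives (33). ∎

After the slow roll endpoint, the Palatini master trajectory continues to accelerate for

$$
\Delta N_J\ge\tfrac12\ln\frac{\mathcal A_{\rm sr}}{\mathcal A_{\rm end}}=\tfrac12\ln\big[4(\sqrt3-1)\,\xi\big]+o(1) \tag{35}
$$

Jordan frame e-folds. The leading term is about $11$ at $\xi=10^9$. In the metric case, the corresponding contribution $\frac12\ln(\mathcal A_{\rm sr}/\mathcal A_{\rm end})$ stays below $\ln2$.

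The larger Palatini mismatch seen in Ref. [7] is therefore a systematic strong coupling effect in this model. It complements the finding of Ref. [22] that the Jordan and Einstein e-fold counts can differ greatly in Palatini slow roll inflation.

## VIII. Conclusions

We have shown that the master trajectory of inflation solves a maximization problem. The formula (8) holds for any number of fields in either formalism, and it needs neither slow roll nor knowledge of the fixed points. It provides an exact nonkinetic solution through every field value, unique at almost every value among those of maximal Hubble rate. It also gives the bound (10) on all expanding solutions. Under the growth conditions of Theorem 2, almost every solution starts in the kinetic regime.

For a fixed action, the formula shows that the metric formalism inflates wherever the Palatini formalism does, and the model (26) shows that the converse is false. With a nonnegative kinetic function, pockets occur only in the Palatini case, under the explicit condition (28). Slow roll ends inflation too early in invariant variables, and also in the Jordan frame under the hypotheses of Proposition 3.

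These results concern flat homogeneous backgrounds and complete field spaces. Beyond a single slope, the bound (10) is one-sided. A solution that follows a valley may stay below $W$, and a master trajectory continued into the future may cease to be a maximizer. It would be useful to localize (8) to such valleys, and to see whether a similar principle survives spatial curvature or the higher order kinetic terms of Palatini $R^2$ models.

## References

[1] V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B **155**, 232 (1985).

[2] D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990).

[3] A. R. Liddle, P. Parsons and J. D. Barrow, Phys. Rev. D **50**, 7222 (1994).

[4] A. Alho and C. Uggla, J. Math. Phys. **56**, 012502 (2015); Phys. Rev. D **95**, 083517 (2017).

[5] F. Bauer and D. A. Demir, Phys. Lett. B **665**, 222 (2008).

[6] L. Järv, A. Racioppi and T. Tenkanen, Phys. Rev. D **97**, 083513 (2018).

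[7] L. Järv, S. Karamitsos and M. Saal, "Global portraits of nonminimal inflation: metric and Palatini," arXiv:2401.12314.

[8] L. Järv and A. Toporensky, "Global portraits of nonminimal inflation," arXiv:2104.10183.

[9] L. Järv and D. Kraiko, "Global portraits of inflation in nonsingular variables," arXiv:2503.07544.

[10] S. Foster, Class. Quantum Grav. **15**, 3485 (1998).

[11] W. J. Handley, S. D. Brechet, A. N. Lasenby and M. P. Hobson, "Kinetic initial conditions for inflation," arXiv:1401.2253.

[12] H. Ringström, "On the structure of big bang singularities in spatially homogenous solutions to the Einstein non-linear scalar field equations," arXiv:2505.00429.

[13] G. Álvarez, L. Martínez Alonso, E. Medina and J. L. Vázquez, "Separatrices in the Hamilton-Jacobi formalism of inflaton models," arXiv:1911.04750.

[14] A. F. Suarez Reyes and J. P. Beltrán Almeida, "A general criterion to compare metric and Palatini formulations with arbitrary non-minimal couplings: the case of natural inflation," arXiv:2610.28662.

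[15] M. Bardi and I. Capuzzo-Dolcetta, *Optimal Control and Viscosity Solutions of Hamilton–Jacobi–Bellman Equations* (Birkhäuser, 1997).

[16] P. K. Townsend and M. N. R. Wohlfarth, Class. Quantum Grav. **21**, 5375 (2004).

[17] L. Andersson, G. J. Galloway and R. Howard, Class. Quantum Grav. **15**, 309 (1998).

[18] P. Kuusk, L. Järv and O. Vilson, "Invariant quantities in the multiscalar-tensor theories of gravitation," arXiv:1509.02903.

[19] P. Christodoulidis, "General solutions to $\mathcal N$-field cosmology with exponential potentials," arXiv:1811.06456.

[20] P. Auclair, B. Blachier and C. Ringeval, "Clocking the end of cosmic inflation," arXiv:2406.14152.

[21] E. O. Pozdeeva, M. A. Skugoreva, A. V. Toporensky and S. Yu. Vernov, "More accurate slow-roll approximations for inflation in scalar-tensor theories," arXiv:2502.13008.

[22] A. Racioppi and M. Vasar, "On the number of e-folds in the Jordan and Einstein frames," arXiv:2111.09677.
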